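\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}

\title[Sumsets without shifted primes]{Sumsets without shifted primes, and a power saving for primes without prime averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11N35, 11P32, 11P55}

\begin{document}

\begin{abstract}
Let $N$ be large. We prove that if no two distinct elements of $\A\subset\{1,\dots,N\}$ add up to a number $p-1$ with $p$ prime, then $|\A|\le\lceil N/3\rceil$, with equality only for the class $1\pmod 3$. This confirms a conjecture of Erd\H os and S\'ark\"ozy. Using the recent zero-free half-plane for Dirichlet $L$-functions, we also prove that if $\A$ is a set of primes up to $N$, no two of which have a prime average, then
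\[
|\A|\ll_\eps N^{15/16+\eps}.
\]
\end{abstract}

\maketitle

\section{Introduction}

Erd\H os asked whether every set of integers of positive density has two elements whose difference is a shifted prime $p-1$. S\'ark\"ozy \cite{Sar} showed that it does. After a series of quantitative improvements, Green obtained a power saving.

\begin{theorema}[Green \cite{Gr24}]
There is a constant $c>0$ such that any $\A\subset[N]=\{1,\dots,N\}$ with no difference of the form $p-1$ satisfies $|\A|\ll N^{1-c}$.
\end{theorema}

For sums there is a congruence obstruction. The sum of two elements of $\{4,7,10,\dots\}$ is neither a square nor of the form $p-1$. In 1977 Erd\H os and S\'ark\"ozy \cite{ES} conjectured that the density $1/3$ of this example is the largest possible in both problems. For squares this is false, since Massias found an example of density $11/32$. Lagarias, Odlyzko and Shearer \cite{LOS} proved that no periodic set does better, and the periodicity assumption was removed twenty years later.

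\begin{theoremb}[Khalfalah--Lodha--Szemer\'edi \cite{KLS}]
If no two distinct elements of $\A\subset[N]$ add up to a square, then $|\A|\le(11/32+o(1))N$.
\end{theoremb}

We are not aware of an earlier solution for shifted primes. Our first result shows that in this case the conjecture is true, in an exact form.

\begin{theorem}\label{main1}
Let $N$ be sufficiently large. If no two distinct elements of $\A\subset[N]$ add up to a number $p-1$ with $p$ prime, then
\[
|\A|\le\lceil N/3\rceil,
\]
with equality only for $\A=\{a\in[N]:a\equiv1\pmod 3\}$.
\end{theorem}

Put $x=2a+1$ and $y=2a'+1$. Then $a+a'=p-1$ says that the average of $x$ and $y$ is the prime $p$, and the extremal set becomes the set of odd multiples of $3$. The multiples of any other odd prime also avoid prime averages. It is natural to ask what remains when all these examples are excluded, that is, when $x$ and $y$ are themselves primes.

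Balog \cite{Bal} found arbitrarily large finite sets of primes all of whose pairwise averages are prime. By Green's version of Roth's theorem \cite{Gr05}, every set of primes of positive relative density has two elements with a prime average. The strongest quantitative statement that we know of also comes from looking for a whole three-term progression inside the set.

\begin{theoremc}[Kelley--Meka \cite{KM}]
There is a constant $c>0$ such that any $\A\subset[N]$ without non-trivial three-term progressions satisfies $|\A|\ll N\exp(-(\log N)^c)$. In particular, this bound holds for sets of primes without prime averages.
\end{theoremc}

The value of $c$ was improved in \cite{BS,Rag}, and Beker \cite{Bek} proved a bound of the same shape for $k$ elements together with all their averages. Behrend's construction \cite{Beh} shows that no argument of this kind can go beyond $c=1/2$. We obtain a power saving, and with it a version of Balog's theorem for polynomially sparse sets.

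\begin{theorem}\label{main2}
Let $\eps>0$ and let $N$ be sufficiently large in terms of $\eps$. Every set of at least $N^{15/16+\eps}$ primes in $[N]$ contains two distinct primes whose average is prime. In fact it contains at least $\frac{\eps}{3}\log\log N$ primes all of whose pairwise averages are prime.
\end{theorem}

Applying this to the primes $2a+1$, we see that every colouring of $[N]$ with at most $N^{1/16-\eps}$ colours has distinct $a,a'$ of the same colour with $a+a'+1$ prime, once $N$ is large. We do not expect the exponent $15/16$ to be optimal. The largest sets of primes without prime averages that we can construct have size $\exp((\log 2+o(1))\log N/\log\log N)$; see Appendix B.

The two theorems are the extreme cases of a single problem. Call a set of odd positive integers \emph{independent} if no two distinct elements have a prime average. For an odd prime $\ell$, let $\mathcal R_\ell(N)$ be the set of integers in $[N]$ with no prime factor below $\ell$, and let $\mathcal M_\ell(N)$ be the set of multiples of $\ell$ in $\mathcal R_\ell(N)$. The set $\mathcal M_\ell(N)$ is independent. Write
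\begin{equation}\label{PG}
P=\prod_{2<p<\ell}p,\qquad G_\ell(E)=\sum_{r\mid P,\ r\le E}\frac1{\phi(r)}.
\end{equation}

\begin{theorem}\label{main3}
Let $\ell$ be an odd prime and let $\B\subset\mathcal R_\ell(N)$ be independent.
\begin{enumerate}
\item Uniformly in $\ell$ and in $1\le E\le N^{1/16}$, we have
\[
|\B|\le\frac{N}{2\ell\,G_\ell(E)}+O_\eps\bigl(EN^{15/16+\eps}\bigr).
\]
Consequently $|\B|\ll_\eps N/(\ell\log\ell)+N^{15/16+\eps}$.
\item If $N$ is sufficiently large in terms of $\ell$, then $|\B|\le|\mathcal M_\ell(N)|$, with equality only for $\B=\mathcal M_\ell(N)$.
\end{enumerate}
\end{theorem}

Since $|\mathcal M_\ell(N)|\asymp N/(\ell\log\ell)$ for $\ell\le N^{1/3}$, part (1) gives the correct order of magnitude for every $\ell\le N^{1/16-\eps}$.

Theorem \ref{main2} and Theorem \ref{main3} (1) use the zero-free half-plane $\operatorname{Re}s>7/8$ established in a recent preprint of OpenAI \cite{OAI}. Theorem \ref{main1} and Theorem \ref{main3} (2) use only classical results.

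\subsection*{Outline of the argument}

We bound the independence number of a graph through the eigenvalues of a weighted adjacency matrix, as in the bounds of Hoffman and Lov\'asz (see \cite{Lov}). Modulo an odd prime $p$, two integers can have a large prime average only if $x+y\not\equiv0$. The normalised adjacency operator of this relation has eigenvalue $1$ on constants, $1/(p-1)$ on odd functions, and $-1/(p-1)$ on even functions of mean zero. The eigenvalue $-1/2$ at $p=3$ accounts for the constant $1/3$.

If our set contains no multiple of $p$, we may put extra weight on the pairs with $x\equiv y\pmod p$, because such pairs never have $x+y\equiv0$. A small amount of extra weight makes the negative eigenvalue positive. Doing this for all $p<\ell$ leads to a weight $w(x-y)$ that resembles a truncated divisor function. The use of divisor-type weights to force positivity is due to Green \cite{Gr24}, in the problem of differences. Here we use a signed weight, chosen so that the truncation leaves every eigenvalue with small denominator unchanged. The other eigenvalues are small for trivial reasons.

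For the exact result we show that a nearly extremal set is close to $\mathcal M_\ell(N)$, in the manner of the stability theorem of Alon, Dinur, Friedgut and Sudakov \cite{ADFS} for products of complete graphs. An upper bound sieve then rules out any remaining exceptional elements.

Section 2 collects notation and the results that we quote. In Section 3 we replace the von Mangoldt function by a short sum of Ramanujan sums. Section 4 contains the main inequality and the proof of Theorem \ref{main3} (1). Theorem \ref{main2} is proved in Section 5, and Theorem \ref{main3} (2) and Theorem \ref{main1} in Section 6.

\section{Notations and Preliminaries}

\subsection{Notations}

The letter $p$ denotes a prime. The functions $\Lambda,\mu,\phi$ have their usual meanings, $\tau(n)$ is the number of divisors of $n$, and $\omega(n)$ is the number of its distinct prime factors. In error terms $\eps>0$ is arbitrarily small, and implied constants may depend on it. They do not depend on $\ell$, except in Section 6. We always assume that $N$ is large.

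We write $e(t)=e^{2\pi it}$ and $\T=\mathbb R/\mathbb Z$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. A starred sum runs over reduced residues. The Ramanujan sum $c_q(n)=\sum^*_{u\,(q)}e(un/q)$ is multiplicative in $q$, and $c_p(n)=p1_{p\mid n}-1$. For a finite set $\B$ of integers put
\[
V_r=V_r(\B)=\sum_{x,y\in\B}c_r(x-y)=\sideset{}{^*}\sum_{u\,(r)}\Bigl|\sum_{x\in\B}e(ux/r)\Bigr|^2 .
\]

\subsection{Preliminaries}

The first two lemmas concern zeros of $L$-functions and are used only in Appendix A.

\begin{lemma}[Zero-free half-plane, \cite{OAI}]\label{qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{lemma}

\begin{lemma}[Zero density, {\cite[Theorem 12.1]{Mon}}]\label{density}
Let $q\ge1$, $U\ge2$ and $1/2\le\sigma\le4/5$. The $L$-functions modulo $q$ have altogether
\[
\ll(qU)^{3(1-\sigma)/(2-\sigma)}(\log qU)^{9}
\]
zeros $\rho$ with $\operatorname{Re}\rho\ge\sigma$ and $|\operatorname{Im}\rho|\le U$.
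\end{lemma}

\begin{lemma}[Vinogradov's estimate, {\cite[Chapter 25]{Dav}}]\label{vinogradov}
If $(a,q)=1$ and $|\alpha-a/q|\le q^{-2}$, then
\[
\sum_{n\le N}\Lambda(n)e(n\alpha)\ll\bigl(Nq^{-1/2}+N^{4/5}+N^{1/2}q^{1/2}\bigr)(\log N)^4 .
\]
\end{lemma}

\begin{lemma}[Prime pairs, {\cite[Chapters 2 and 3]{MV}}]\label{pairs}
For $1\le h\le N$, the number of $m\le N$ with $m$ and $m+h$ both prime is $\ll\frac{h}{\phi(h)}N(\log N)^{-2}$. Moreover $\sum_{h\le N}(h/\phi(h))^2\ll N$.
\end{lemma}

\begin{lemma}[Large sieve in a progression]\label{largesieve}
If $\B\subset[N]$ lies in one residue class modulo $W$, then
\[
\sum_{r\le Q,\ (r,W)=1}V_r\le\Bigl(\frac NW+1+Q^2\Bigr)|\B|.
\]
\end{lemma}

\begin{proof}
Write the elements of $\B$ as $b+Wj$, where $j$ lies in an interval of at most $N/W+1$ integers. When $(r,W)=1$, multiplication by $W$ permutes the reduced residues modulo $r$. The claim is therefore the usual large sieve inequality \cite[Chapter 7]{IK} in the variable $j$.
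\end{proof}

\section{Exponential sum estimates}

For a finite set $\Q$ of squarefree positive integers define
\[
\Lambda_\Q(n)=\sum_{q\in\Q}\frac{\mu(q)}{\phi(q)}c_q(n),\qquad
\kappa(\Q)=\sup_{q\notin\Q}\frac{\mu^2(q)}{\phi(q)} .
\]
When $\Q$ is an initial segment, this approximation to $\Lambda$ goes back to Heath-Brown \cite{HB}. Estimates similar to those of this section appear in \cite{Gr24} and, under the Generalised Riemann Hypothesis, in \cite{GN}.

We work with one of two choices of parameters:
\begin{equation}\label{regimes}
(R,\Delta)=\bigl((\log N)^{10},\ N/\log N\bigr)\qquad\text{or}\qquad(R,\Delta)=\bigl(N^{1/4},\ N^{7/8+\eps}\bigr).
\end{equation}
Only the second choice needs Lemma \ref{qrh}. The major arcs consist of the points $\alpha=a/q+\beta$ with $q\le R$, $(a,q)=1$ and $|\beta|\le R/(qN)$. The rest of $\T$ forms the minor arcs. Put $v(\beta)=\sum_{n\le N}e(n\beta)$.

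\begin{lemma}[Major arcs]\label{major}
If $\alpha=a/q+\beta$ lies on the major arcs, then
\[
\sum_{n\le N}\Lambda(n)e(n\alpha)=\frac{\mu(q)}{\phi(q)}v(\beta)+O(\Delta).
\]
\end{lemma}

For the first choice in \eqref{regimes} this is a standard consequence of the Siegel--Walfisz theorem \cite[Chapter 26]{Dav}. The second choice is treated in Appendix A.

\begin{lemma}[Fourier approximation]\label{fourier}
If $\Q\subset[1,R]$, then for all $\alpha\in\T$,
\[
\Bigl|\sum_{n\le N}(\Lambda-\Lambda_\Q)(n)e(n\alpha)\Bigr|\le\kappa(\Q)N+O(\Delta).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{model}
\sum_{n\le N}\Lambda_\Q(n)e(n\alpha)=\sum_{r\in\Q}\frac{\mu(r)}{\phi(r)}\sideset{}{^*}\sum_{u\,(r)}v(\alpha-u/r).
\end{equation}
Fractions with denominator at most $R$ are $R^{-2}$-spaced, so at most one of them is at distance less than $R^{-2}/2$ from $\alpha$. Since $v(t)\ll\|t\|^{-1}$, all the others contribute $O(R^2\log N)=O(\Delta)$ to \eqref{model}.

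If $\alpha=a/q+\beta$ lies on the major arcs, the close fraction is $a/q$. When $q\in\Q$, its contribution is the main term of Lemma \ref{major}. When $q\notin\Q$, it contributes nothing, and that main term has modulus at most $\kappa(\Q)N$.

If $\alpha$ lies on the minor arcs, a close fraction $u/r$ satisfies $\|\alpha-u/r\|>R/(rN)$. It therefore contributes $\ll\frac r{\phi(r)}N/R\ll\Delta$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le N/R$ and $|\alpha-a/q|\le R/(qN)\le q^{-2}$, and necessarily $q>R$. By Lemma \ref{vinogradov}, the sum over $\Lambda$ is also $O(\Delta)$.
\end{proof}

\begin{lemma}[Passing to the model]\label{transfer}
Let $\B\subset[N]$ consist of odd integers and let $\Q\subset[1,R]$. For every $t\in\T$,
\[
\sum_{x,y\in\B}(\Lambda-\Lambda_\Q)\Bigl(\frac{x+y}2\Bigr)e\bigl(t(x-y)\bigr)\ll\bigl(\kappa(\Q)N+\Delta\bigr)|\B|.
\]
\end{lemma}

\begin{proof}
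Let $H(\alpha)$ be the exponential sum in Lemma \ref{fourier}, and put
\[
F_\pm(\alpha)=\sum_{x\in\B}e(\pm tx)\,e\Bigl(-\frac{x\pm1}2\alpha\Bigr).
\]
The sum to be estimated equals $\int_\T H(\alpha)F_+(\alpha)F_-(\alpha)\rd\alpha$. By Cauchy--Schwarz and Parseval, its modulus is at most $|\B|\sup|H|$.
\end{proof}

\section{A weighted count of prime averages}

Let $\ell$ be an odd prime, let $P$ be as in \eqref{PG}, and put
\[
D=N^{1/16},\qquad Q=N^{3/16},\qquad 1\le E\le D.
\]
For $d\mid P$ define
\[
\xi_d(n)=\prod_{p\mid d}\Bigl(1_{p\mid n}-\frac1{p-1}\Bigr),\qquad
\theta_d=\sum_{g\mid d,\ g\le E}\ \prod_{p\mid g}(p-2).
\]
Our weight is
\begin{equation}\label{weight}
w(n)=\sum_{d\mid P,\ d\le D}\theta_d\,\xi_d(n).
\end{equation}
Since $1\le\theta_d\le E\tau(d)$, we have
\begin{equation}\label{wsize}
|w(n)|\le\sum_{d\mid P,\ d\le D}\theta_d\ll ED\log N.
\end{equation}
For a set $\B$ of odd positive integers let
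\[
T(\B)=\sum_{\substack{x,y\in\B,\ x\ne y\\ (x+y)/2\text{ prime}}}\log\Bigl(\frac{x+y}2\Bigr)w(x-y).
\]

\begin{proposition}[Main inequality]\label{key}
If $\B\subset\mathcal R_\ell(N)$ lies in one residue class modulo $4$, then
\[
T(\B)\ge\frac{2\ell}{\ell-1}G_\ell(E)|\B|^2-\frac{N|\B|}{2(\ell-1)}-O\bigl(EN^{15/16+\eps}|\B|\bigr).
\]
\end{proposition}

We first deduce the uniform bound for independent sets.

\begin{proof}[Proof of Theorem \ref{main3} (1)]
Split $\B$ into its two classes modulo $4$. Each part $\B'$ has $T(\B')=0$, so Proposition \ref{key} gives
\[
|\B'|\le\frac N{4\ell\,G_\ell(E)}+O(EN^{15/16+\eps}).
\]
Adding the two bounds proves the first claim. For the second we may assume $\ell\le N$, as otherwise $|\B|\le1$. Take $E=N^\eps$. Every odd squarefree $r<\min(\ell,E)$ occurs in \eqref{PG}, so $G_\ell(E)\gg\log\min(\ell,E)\gg_\eps\log\ell$. The claim follows on replacing $\eps$ by $\eps/2$.
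\end{proof}

It remains to prove Proposition \ref{key}, and we fix $\B$ as in its statement. For an odd prime $p$ and a sign $s=\pm1$ put
\[
K_p^s(x,y)=\tfrac12\bigl(c_p(x-y)+s\,c_p(x+y)\bigr).
\]
Equivalently,
\[
K_p^{1}(x,y)=\sum_{u=1}^{p-1}\cos\frac{2\pi ux}p\cos\frac{2\pi uy}p,\qquad
K_p^{-1}(x,y)=\sum_{u=1}^{p-1}\sin\frac{2\pi ux}p\sin\frac{2\pi uy}p .
\]
For odd squarefree $r$ and a vector of signs $\mathbf s=(s_p)_{p\mid r}$, let
\[
V_{r,\mathbf s}=\sum_{x,y\in\B}\prod_{p\mid r}K_p^{s_p}(x,y).
\]
Expanding the product shows that $V_{r,\mathbf s}$ is a sum of squares of real numbers. Also $K_p^1+K_p^{-1}=c_p(x-y)$. Hence
\begin{equation}\label{psd}
V_{r,\mathbf s}\ge0,\qquad\sum_{\mathbf s}V_{r,\mathbf s}=V_r .
\end{equation}

Write $\Lambda_p(n)=1-c_p(n)/(p-1)=\frac p{p-1}1_{p\nmid n}$, and set
\[
a_p(s)=\frac{p-1+s}{(p-1)^2},\qquad b_p(s)=-\frac s{p-1},\qquad k_p(s)=a_p(s)+b_p(s).
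\]

\begin{lemma}[Local identities]\label{local}
Let $p$ be an odd prime. Then
\begin{align}
-\frac{c_p(x+y)}{p-1}&=\sum_{s=\pm1}b_p(s)K_p^s(x,y)&&\text{for all }x,y,\label{idb}\\
\Lambda_p(x+y)\,\xi_p(x-y)&=\sum_{s=\pm1}a_p(s)K_p^s(x,y)&&\text{if }p\nmid xy.\label{ida}
\end{align}
Moreover $0<k_p(s)<1$ and $(p-2)a_p(s)=1-k_p(s)$.
\end{lemma}

\begin{proof}
The identity \eqref{idb} is immediate. If $p\nmid xy$, then $p\mid x-y$ forces $p\nmid x+y$, so
\[
\Lambda_p(x+y)1_{p\mid x-y}=\frac p{p-1}1_{p\mid x-y}=\frac{1+c_p(x-y)}{p-1}.
\]
Subtracting $\Lambda_p(x+y)/(p-1)$, we find that the left side of \eqref{ida} is
\[
\frac{c_p(x-y)}{p-1}+\frac{c_p(x+y)}{(p-1)^2},
\]
which equals the right side. The last two claims follow from
\[
k_p(1)=\frac1{(p-1)^2}=1-\frac{p(p-2)}{(p-1)^2},\qquad
k_p(-1)=\frac{2p-3}{(p-1)^2}=1-\frac{(p-2)^2}{(p-1)^2}.\qedhere
\]
\end{proof}

In the rest of this section, sums over $r$ are restricted to odd squarefree integers.

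\begin{lemma}[Diagonalisation]\label{diag}
We have
\[
T(\B)=2\sum_{r\le Q}\sum_{\mathbf s}\lambda(r,\mathbf s)V_{r,\mathbf s}+O\bigl(EN^{15/16+\eps}|\B|\bigr),
\]
where
\[
\lambda(r,\mathbf s)=\sum_{d\mid(r,P),\ d\le D}\theta_d\prod_{p\mid d}a_p(s_p)\prod_{p\mid r/d}b_p(s_p).
\]
\end{lemma}

\begin{proof}
Write $m=(x+y)/2$. For each $x$ there are $O(N^{1/2})$ values of $y$ such that $y=x$ or $m$ is a proper prime power. By \eqref{wsize},
\begin{equation}\label{T1}
T(\B)=\sum_{d\mid P,\ d\le D}\theta_d\sum_{x,y\in\B}\Lambda(m)\xi_d(x-y)+O\bigl(EDN^{1/2+\eps}|\B|\bigr).
\end{equation}

We use a different model for each $d$, namely
\[
\Q_d=\{jq:\ j\mid2d,\ \ q\le Q/d,\ \ (q,2d)=1,\ \ q\text{ squarefree}\}.
\]
This set lies in $[1,2Q]\subset[1,N^{1/4}]$. It contains every squarefree integer up to $Q/D=N^{1/8}$, so $\kappa(\Q_d)\ll N^{-1/8+\eps}$. Next,
\[
\xi_p(n)=\frac1p\sum_{u=1}^{p-1}e(un/p)-\frac1{p(p-1)},
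\]
and the coefficients here have total modulus at most $1$. Hence $\xi_d(n)$ is also a combination of exponentials $e(tn)$ whose coefficients have total modulus at most $1$. Lemma \ref{transfer}, with the second choice in \eqref{regimes}, now gives
\[
\sum_{x,y\in\B}(\Lambda-\Lambda_{\Q_d})(m)\xi_d(x-y)\ll N^{7/8+\eps}|\B|.
\]
By \eqref{wsize}, replacing $\Lambda$ by $\Lambda_{\Q_d}$ in each term of \eqref{T1} costs $O(EN^{15/16+\eps}|\B|)$ in total.

Since $x\equiv y\pmod4$, the integer $m$ is odd and $\Lambda_2(m)=2$. For odd $q$ we have $c_q(m)=c_q(x+y)$. By multiplicativity,
\[
\Lambda_{\Q_d}(m)\xi_d(x-y)=2\prod_{p\mid d}\bigl(\Lambda_p(x+y)\xi_p(x-y)\bigr)\sum_{\substack{q\le Q/d\\(q,2d)=1}}\mu^2(q)\prod_{p\mid q}\Bigl(-\frac{c_p(x+y)}{p-1}\Bigr).
\]
No prime factor of $d$ divides $xy$, because $\B\subset\mathcal R_\ell(N)$. We may therefore insert \eqref{ida} and \eqref{idb}. Summing over $x,y$ and $d$, and grouping the terms according to $r=dq$, gives the lemma.
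\end{proof}

\begin{lemma}[The eigenvalues]\label{eigen}
Let $r\le Q$ be odd and squarefree.
\begin{enumerate}
\item If $r\mid P$ and $r\le E$, then $\lambda(r,\mathbf s)=1$.
\item If $r\le D$, then $\lambda(r,\mathbf s)\ge-1/(\ell-1)$.
\item If $r>D$, then $\lambda(r,\mathbf s)\ll EN^\eps/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $r\le D$, so that the condition $d\le D$ is vacuous. Write $r=r_0r_1$ with $r_0=(r,P)$, and omit the arguments $s_p$. Inserting the definition of $\theta_d$ and summing over $d/g$, we obtain
\begin{align*}
\lambda(r,\mathbf s)&=\prod_{p\mid r_1}b_p\sum_{g\mid r_0,\ g\le E}\ \prod_{p\mid g}(p-2)a_p\prod_{p\mid r_0/g}(a_p+b_p)\\
&=\prod_{p\mid r_1}b_p\sum_{g\mid r_0,\ g\le E}\ \prod_{p\mid g}(1-k_p)\prod_{p\mid r_0/g}k_p .
\end{align*}
The terms of the last sum are positive, and without the condition $g\le E$ they would add up to $1$. Thus the sum lies in $[0,1]$, and it equals $1$ when $r_0\le E$. The product over $p\mid r_1$ equals $1$ if $r_1=1$. Otherwise its modulus is $1/\phi(r_1)\le1/(\ell-1)$. This proves (1) and (2).

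For (3), the bounds $|a_p|,|b_p|\le3/p$ give $|\lambda(r,\mathbf s)|\le E\tau(r)^23^{\omega(r)}/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{psd} and Lemma \ref{eigen},
\[
\sum_{r\le Q}\sum_{\mathbf s}\lambda(r,\mathbf s)V_{r,\mathbf s}\ge\frac\ell{\ell-1}\sum_{r\mid P,\ r\le E}V_r-\Bigl(\frac1{\ell-1}+O\Bigl(\frac{EN^\eps}D\Bigr)\Bigr)\sum_{r\le Q}V_r .
\]
We bound the first sum on the right as in the arithmetic form of the large sieve. If $r\mid P$, then $c_r(x)=\mu(r)$ for every $x\in\B$, so
\[
|\B|^2=\Bigl|\sideset{}{^*}\sum_{u\,(r)}\sum_{x\in\B}e(ux/r)\Bigr|^2\le\phi(r)V_r .
\]
Hence the first sum is at least $G_\ell(E)|\B|^2$. By Lemma \ref{largesieve} with $W=4$, the second sum is at most $(N/4+1+N^{3/8})|\B|$. Since $N/D=N^{15/16}$, the proposition follows from Lemma \ref{diag}.
\end{proof}

\section{Sparse sets of primes}

For sets of primes we can take $\ell$ so large that the negative eigenvalues are negligible. In this section $\eps>0$ is fixed and $L=\exp(\log N/\log\log N)$.

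\begin{lemma}[Many prime averages]\label{many}
Let $\B$ be a set of primes in $(N^{1/2},N]$ that lies in one class modulo $4$, and suppose that $|\B|\ge N^{15/16+\eps/2}$. Then at least $|\B|^2/L$ ordered pairs of distinct elements of $\B$ have a prime average.
\end{lemma}

\begin{proof}
Let $\ell$ be the least prime exceeding $N^{1/2}$, so that $\B\subset\mathcal R_\ell(N)$. Apply Proposition \ref{key} with $E=1$ and with $\eps/4$ in place of $\eps$. For large $N$ it gives $T(\B)\ge|\B|^2$.

Here $\theta_d=1$ for all $d$. For $1\le|n|\le N$, Mertens' theorem therefore gives
\[
|w(n)|\le\prod_{2<p\le D}\bigl(1+|\xi_p(n)|\bigr)\le2^{\omega(|n|)}\prod_{2<p\le D}\Bigl(1+\frac1{p-1}\Bigr)\ll2^{\omega(|n|)}\log N .
\]
Since $\omega(|n|)\le(1+o(1))\log N/\log\log N$ and $\log2<1$, every term of $T(\B)$ has modulus at most $L$. So there are at least $|\B|^2/L$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
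Discard the primes up to $N^{1/2}$ and keep the larger class modulo $4$. This leaves a set $\B_0$ with $|\B_0|\ge\frac13N^{15/16+\eps}$.

Suppose that $\B_i\subset\B_0$ has been constructed, with $|\B_i|\ge|\B_0|L^{-i}$, and that $3L^i\le N^{\eps/2}$. Then Lemma \ref{many} applies to $\B_i$. Hence some $x_{i+1}\in\B_i$ has a prime average with at least $|\B_i|/L$ other elements of $\B_i$. Let $\B_{i+1}$ be the set of these elements.

For large $N$, the condition $3L^i\le N^{\eps/2}$ holds for all $i\le\frac\eps3\log\log N$. The primes $x_1,x_2,\dots$ obtained in this way are distinct, and any two of them have a prime average.
\end{proof}

\section{The extremal sets}

In this section $\ell$ is fixed and $N\to\infty$. Implied constants and $o(1)$ terms may depend on $\ell$. Put $W=4P$, fix $b$ coprime to $W$, and let
\[
X=\{n\in[N]:n\equiv b\ (\mathrm{mod}\ W)\},\qquad X_0=\{n\in X:\ell\mid n\}.
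\]
For $x,y\in X$ we have $(x+y)/2\equiv b\pmod{2P}$, so the average has no prime factor below $\ell$.

\begin{lemma}[Stability]\label{stability}
If $\B\subset X$ is independent and $|\B|\ge|X_0|$, then $|\B\setminus X_0|=o(N)$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of squarefree $q\le\log N$ coprime to $W$, and let $\Q=\{jq:j\mid2P,\ q\in\mathcal S\}$. Then $\kappa(\Q)=o(1)$, and for $x,y\in X$,
\[
\Lambda_\Q\Bigl(\frac{x+y}2\Bigr)=\frac{2P}{\phi(2P)}\sum_{q\in\mathcal S}\frac{\mu(q)}{\phi(q)}c_q(x+y).
\]
As $\B$ is independent, only diagonal terms and proper prime powers contribute to $\sum_{x,y\in\B}\Lambda((x+y)/2)$, so this sum is $o(N^2)$. Lemma \ref{transfer}, with the first choice in \eqref{regimes}, gives
\begin{equation}\label{vanish}
\sum_{q\in\mathcal S}\frac{\mu(q)}{\phi(q)}U_q=o(1),\qquad\text{where } U_q=\frac1{|X|^2}\sum_{x,y\in\B}c_q(x+y).
\end{equation}
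Expanding the Ramanujan sum shows that $|U_q|\le V_q/|X|^2$.

For $t$ modulo $\ell$, let $\delta_t|X|$ be the number of elements of $\B$ congruent to $t$. Put
\[
\delta=\sum_t\delta_t,\qquad\eta=\sum_t\delta_t(1-\ell\delta_t).
\]
Then $\delta\ge1/\ell-o(1)$ and $0\le\delta_t\le1/\ell+o(1)$. Moreover
\[
U_1=\delta^2,\qquad U_\ell=\ell\sum_t\delta_t\delta_{-t}-\delta^2,\qquad\frac{V_1+V_\ell}{|X|^2}=\ell\sum_t\delta_t^2=\delta-\eta .
\]
Lemma \ref{largesieve} gives $\sum_{q\in\mathcal S}V_q\le(\delta+o(1))|X|^2$. Hence the sum of $|U_q|$ over $q\in\mathcal S\setminus\{1,\ell\}$ is at most $\eta+o(1)$. Each such $q$ has a prime factor at least $\ell+2$, so $\phi(q)\ge\ell+1$. Thus \eqref{vanish} yields
\[
\delta^2-\frac{U_\ell}{\ell-1}\le\frac\eta{\ell+1}+o(1).
\]
We multiply by $\ell-1$ and use
$\ell\sum_t\delta_t\delta_{-t}=\delta-\eta-\frac\ell2\sum_t(\delta_t-\delta_{-t})^2$. The result is
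\[
\delta(\ell\delta-1)+\frac{2\eta}{\ell+1}+\frac\ell2\sum_t(\delta_t-\delta_{-t})^2\le o(1).
\]

Each of the three terms is at least $-o(1)$, so each is $o(1)$. The first gives $\delta=1/\ell+o(1)$. The second shows that every $\delta_t$ is either $o(1)$ or $1/\ell+o(1)$, so exactly one class $t$ is of the latter kind. The third forces $t\equiv-t$ for this class. Since $\ell$ is odd, $t\equiv0$.
\end{proof}

\begin{lemma}[Expansion]\label{expansion}
Let $Y\subset X\setminus X_0$ be non-empty, and let $\Gamma(Y)$ be the set of elements of $X_0$ that have a prime average with some element of $Y$. Then $|\Gamma(Y)|\gg(N|Y|)^{1/2}$.
\end{lemma}

\begin{proof}
For $x\in X_0$, let $f(x)$ be the number of $y\in Y$ with $(x+y)/2$ prime. Fix $y\in Y$. As $x$ runs over $X_0$, the average $(x+y)/2$ runs over the integers in $(y/2,(y+N)/2]$ that lie in a certain class modulo $2P\ell$. This class is reduced, because $\ell\nmid y$. The prime number theorem in arithmetic progressions gives
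\[
\sum_{x\in X_0}f(x)\asymp\frac{N|Y|}{\log N}.
\]

For distinct $y,y'\in Y$, the two averages with $x$ differ by $h=|y-y'|/2$. Given $y$, each value of $h$ arises from at most two $y'$. By Cauchy--Schwarz and Lemma \ref{pairs}, the sum of $h/\phi(h)$ over $y'$ is $O((N|Y|)^{1/2})$. The first part of that lemma now gives
\[
\sum_{x\in X_0}f(x)^2\ll\frac{N|Y|}{\log N}+\frac{(N|Y|)^{3/2}}{(\log N)^2}\ll\frac{(N|Y|)^{3/2}}{(\log N)^2}.
\]
The result follows from $|\Gamma(Y)|\ge(\sum f)^2/\sum f^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (2)]
As $b$ varies, the sets $X$ partition $\mathcal R_\ell(N)$ and the sets $X_0$ partition $\mathcal M_\ell(N)$. It therefore suffices to show that an independent set $\B\subset X$ with $|\B|\ge|X_0|$ equals $X_0$.

Let $Y=\B\setminus X_0$ and suppose that $Y$ is non-empty. Lemma \ref{stability} gives $|Y|=o(N)$, so $|\Gamma(Y)|>|Y|$ for large $N$, by Lemma \ref{expansion}. Since $\B$ is independent, it is disjoint from $\Gamma(Y)$. Hence
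\[
|\B|\le|X_0|-|\Gamma(Y)|+|Y|<|X_0|,
\]
a contradiction. Thus $\B\subset X_0$, and so $\B=X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The set $\{2a+1:a\in\A\}$ is an independent subset of $\mathcal R_3(2N+1)$. The set $\mathcal M_3(2N+1)$ consists of the numbers $2a+1$ with $a\in[N]$ and $a\equiv1\pmod3$, and there are $\lceil N/3\rceil$ of these. Now apply Theorem \ref{main3} (2) with $\ell=3$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{major}}

Here $q\le N^{1/4}$ and $|\beta|\le N^{-3/4}/q$. The terms $n\le2N^{1/2}$ contribute $O(N^{1/2})$ to both sides. After a dyadic decomposition, it therefore suffices to prove that
\[
J:=\sum_{M<n\le2M}\Bigl(\Lambda(n)e(an/q)-\frac{\mu(q)}{\phi(q)}\Bigr)e(n\beta)\ll N^{7/8+\eps}
\]
for $N^{1/2}\le M\le N/2$.

For $(n,q)=1$ we expand $e(an/q)$ in Dirichlet characters. The Gauss sums have modulus at most $q^{1/2}$, and the Gauss sum of the principal character $\chi_0$ is $\mu(q)$. Hence
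\[
J\ll\frac{q^{1/2}}{\phi(q)}\sum_{\chi\,(q)}\Bigl|\sum_{M<n\le2M}\bigl(\Lambda(n)\chi(n)-1_{\chi=\chi_0}\bigr)e(n\beta)\Bigr|+(\log N)^2 .
\]
Let $\rho=\sigma+i\gamma$ run over the zeros of $L(s,\chi)$ with $0<\sigma<1$. The explicit formula \cite[Chapter 19]{Dav}, truncated at height $N^{1/2}$, gives for $M\le t\le2M$
\[
\sum_{M<n\le t}\bigl(\Lambda(n)\chi(n)-1_{\chi=\chi_0}\bigr)=-\sum_{|\gamma|\le N^{1/2}}\int_M^tu^{\rho-1}\rd u+O\bigl(N^{1/2}(\log N)^2\bigr).
\]
We insert the factor $e(n\beta)$ by partial summation. The error term then contributes
\[
\ll q^{1/2}(1+N|\beta|)N^{1/2}(\log N)^2\ll N^{3/4}(\log N)^2
\]
to $J$.

The phase $\beta u+\frac\gamma{2\pi}\log u$ has second derivative of modulus $\asymp|\gamma|M^{-2}$ on $[M,2M]$, and $u^{\sigma-1}$ is monotone. The second derivative test and the trivial bound give
\[
\int_M^{2M}u^{\rho-1}e(u\beta)\rd u\ll N^\sigma(2+|\gamma|)^{-1/2}.
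\]
Consequently
\begin{equation}\label{zerosum}
J\ll\log N\sum_{\chi\,(q)}\ \sum_{|\gamma|\le N^{1/2}}\frac{N^\sigma}{(q(2+|\gamma|))^{1/2}}+N^{3/4}(\log N)^2 .
\end{equation}

By the symmetry $\rho\mapsto1-\bar\rho$ and Lemma \ref{qrh}, we need only consider $1/2\le\sigma\le7/8$. Split the zeros into $O((\log N)^2)$ classes, so that in each class $q(2+|\gamma|)$ lies in a dyadic range $[Z,2Z)$ and $\sigma$ lies in an interval $[\sigma_0,\sigma_0+1/\log N]$. Here $1\le Z\ll N^{3/4}$ and $1/2\le\sigma_0\le7/8$.

If $\sigma_0\ge4/5$, then Lemma \ref{density} at $4/5$ shows that the class has $\ll Z^{1/2}(\log N)^9$ zeros. Its contribution to the double sum in \eqref{zerosum} is $\ll N^{7/8}(\log N)^9$.

If $\sigma_0<4/5$, the same lemma bounds the contribution by $O(N^{F(\sigma_0)}(\log N)^9)$, where
\[
F(\sigma)=\sigma+\frac34\Bigl(\frac{3(1-\sigma)}{2-\sigma}-\frac12\Bigr).
\]
We have $F(1/2)=7/8$, and $F'(\sigma)=1-\frac9{4(2-\sigma)^2}\le0$ on $[1/2,4/5]$. So this contribution is also $\ll N^{7/8}(\log N)^9$, and the lemma follows.\qed

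\section{A large set of primes without prime averages}

We adapt Ruzsa's construction \cite{Ruz} for differences.

\begin{proposition}
There is an independent set of primes in $[N]$ of size at least
\[
\exp\Bigl((\log2+o(1))\frac{\log N}{\log\log N}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $M$ be the product of the first $k$ odd primes, with $k$ as large as possible subject to $M\le N/2$. Then $k=(1+o(1))\log N/\log\log N$. The solutions of $t^2\equiv1\pmod M$ form a group $H$ of order $2^k$.

There are $\gg N/\log N$ primes in $(N/2,N]$, and at most $N/M$ of them lie in any one class modulo $M$. So they occupy $\gg M/\log N$ reduced classes, and some coset of $H$ contains $\gg2^k/\log N$ occupied classes. Choose one such prime from each of these classes.

If $x\ne y$ are two chosen primes, then $x\equiv ty\pmod M$ for some $t\in H\setminus\{1\}$. There is a prime $p\mid M$ with $t\equiv-1\pmod p$. Then $(x+y)/2$ is a multiple of $p$ exceeding $N/2\ge p$, so it is composite.
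\end{proof}

\end{document}
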